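# A SHORT PROOF OF CLASSICAL SOLVABILITY FOR REACTION–DIFFUSION SYSTEMS WITH MONOTONIC INTERACTION

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Becherer and Schweizer on existence, uniqueness and Feynman–Kac representation of bounded classical solutions to reaction–diffusion systems. It consists of one iteration of linear Dirichlet problems on growing domains, and works under somewhat weaker assumptions.

**1. Introduction.** Valuation problems in markets with a finite-state risk factor lead to systems of parabolic equations coupled through a nonlinear term of order zero. Their coefficients are often unbounded and may degenerate at the boundary of the state space. Becherer and Schweizer (2005), Theorem 2.4, proved that such a system has a unique bounded classical solution if the coefficients are locally regular and nondegenerate, the underlying diffusions stay in the state space, and the interaction obeys a one-sided growth condition.

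Their proof has three stages. It constructs a fixed point of a Feynman–Kac operator, using the continuity of stochastic flows from Kunita (1984). It shows that this fixed point is smooth, using the linear theorem of Heath and Schweizer (2000) and the Krylov–Safonov estimate from Krylov (1987). Finally, it reaches locally Lipschitz interactions by a truncation, which is removed with a stopping argument and the strong Markov property.

This article replaces the three stages by one iteration and uses none of the tools just listed. Besides Itô's formula, it needs only the textbook Schauder theory for a single linear equation on a bounded cylinder, on which the theorem of Heath and Schweizer also rests. Two observations make this possible. First, after moving a linear term into the interaction, the iterates stay in an explicit cube, so there is nothing to truncate. Second, on a cylinder of radius $r$ the source term enters the Schauder estimate with a factor $r^2$. For small $r$, that estimate therefore bounds all iterates by induction, and no separate Hölder estimate is needed.

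The individual devices are classical. The linear shift comes from the method of upper and lower solutions; see Sattinger (1972) and Pao (1992). For invariant rectangles, see Smoller (1994); our time-dependent cube is a variant of the truncation boundary of Becherer and Schweizer. Absorbing a term on small balls is a standard step in Schauder theory. Exhaustion by bounded domains is the usual approach to unbounded coefficients; see Kunze, Lorenzi and Lunardi (2010). Our contribution is to combine these devices so that one passage to the limit handles both the domain and the nonlinearity.

Section 2 contains the assumptions, the linear facts, and the theorem with its proof. Section 3 compares the argument with related work and comments on applications.

**2. Classical solutions by iteration on growing domains.**

2.1. *General framework.* Let $D\subseteq\mathbb R^d$ be a domain, $T\in(0,\infty)$ and $m\in\mathbb N$. We use the Euclidean norm on $\mathbb R^d$ and the maximum norm on $\mathbb R^m$. For $k=1,\dots,m$, let $\Gamma_k$ and $\Sigma_k$ be continuous functions on $[0,T]\times D$ with values in $\mathbb R^d$ and $\mathbb R^{d\times\ell}$. Put

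$$
a_k:=\Sigma_k\Sigma_k^{\rm tr},\qquad \mathcal L^k:=\sum_i\Gamma_k^i\,\partial_i+\frac12\sum_{i,j}a_k^{ij}\,\partial_i\partial_j .
$$

Given $\mathbb R^m$-valued functions $h$ on $D$, $c$ on $[0,T]\times D$ and $g$ on $[0,T]\times D\times\mathbb R^m$, we study the system

$$
\begin{aligned}
(\partial_t+\mathcal L^k+c^k)v^k+g^k(\cdot,v)&=0&&\text{on }[0,T)\times D,\\
v^k(T,\cdot)&=h^k&&\text{on }D,
\end{aligned}\qquad k=1,\dots,m. \tag{2.1}
$$

A *classical solution* is continuous on $[0,T]\times D$ and of class $C^{1,2}$ on $[0,T)\times D$. We call a function *locally Hölder* if it is Hölder-continuous near each point. Equivalently, it is Hölder-continuous on each compact set, with an exponent that may depend on the set. Our assumptions are as follows.

**(A1)** For each $(t,x,k)$, the equation
$$
dX_s=\Gamma_k(s,X_s)\,ds+\Sigma_k(s,X_s)\,dW_s,\qquad X_t=x,
$$
with a Brownian motion $W$, has a continuous solution that a.s. stays in $D$ on $[t,T]$. We fix one and call it $X^{t,x,k}$, or simply $X$.

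**(A2)** The functions $\Gamma_k$, $a_k$, $c$ and $g$ are locally Hölder, $h$ is continuous, and $\det a_k$ never vanishes.

**(A3)** There is $K\ge1$ such that $|h|\le K$ and, for all $k,t,x,y$, we have $c^k(t,x)\le K$ and
$$
\begin{aligned}
g^k(t,x,y)&\le K(1+|y|)&&\text{if }y^k=\max\nolimits_j y^j,\\
g^k(t,x,y)&\ge -K(1+|y|)&&\text{if }y^k=\min\nolimits_j y^j .
\end{aligned}
$$

**(A4)** For each $R<\infty$ there is $L_R<\infty$ such that $|g(t,x,y)-g(t,x,y')|\le L_R|y-y'|$ for all $(t,x)$ and all $|y|,|y'|\le R$.

Both inequalities in (A3) apply at $y=0$. Together with (A4), they give

$$
|g(t,x,y)|\le K+RL_R\qquad\text{for }|y|\le R. \tag{2.2}
$$

REMARK 2.1. The hypotheses of Theorem 2.4 in Becherer and Schweizer (2005) imply (A1)–(A4). In their numbering, (2.2) and (2.3) give (A1). Conditions (2.9)–(2.12), $g\in C^1$ and the continuity of $h$ give (A2). Their (2.20) and the bounds on $h$ and $c$ give (A3), and their (2.21) is (A4).

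2.2. *One linear equation on a bounded cylinder.* Let $Q=[t_0,t_1)\times U$, where $0\le t_0<t_1\le T$ and $U$ is a bounded domain with $C^2$-boundary and $\bar U\subset D$. By (A2), $a_k$ is uniformly positive definite on $\bar Q$. For continuous $p,\varphi:\bar Q\to\mathbb R$, consider

$$
(\partial_t+\mathcal L^k-p)w=-\varphi\quad\text{on }Q,\qquad w\in C(\bar Q)\cap C^{1,2}(Q). \tag{2.3}
$$

We recall the usual interior Hölder norms. For $z=(t,x)$ and $z'=(t',x')$ in $Q$, let
$$
\pi(z,z'):=(|t-t'|+|x-x'|^2)^{1/2},\qquad \rho(z):=\operatorname{dist}(x,\partial U)\wedge(t_1-t)^{1/2},
$$
and set
$$
\|w\|_\alpha^{(j)}:=\sup_Q\rho^j|w|+\sup_{z\ne z'}\big(\rho(z)\wedge\rho(z')\big)^{j+\alpha}\,\frac{|w(z)-w(z')|}{\pi(z,z')^\alpha},\qquad \|w\|_\alpha:=\|w\|^{(0)}_\alpha,
$$
$$
\|w\|_{2+\alpha}:=\|w\|_\alpha+\sum_i\|\partial_iw\|_\alpha^{(1)}+\sum_{i,j}\|\partial_i\partial_jw\|_\alpha^{(2)}+\|\partial_tw\|_\alpha^{(2)} .
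$$

The following is the only PDE result we quote. Up to time reversal, it is contained in Theorems 9 and 5 in Chapter 3 of Friedman (1964).

PROPOSITION 2.2. *Let $\alpha\in(0,1)$, and let $a_k,\Gamma_k,p,\varphi$ be $\alpha$-Hölder on $\bar Q$.*

(a) *For any continuous values prescribed on $\bar Q\setminus Q$, equation* (2.3) *has exactly one solution $w$.*

(b) *If $U$ is a ball of radius $r\le1$ and $t_1-t_0=r^2$, this solution satisfies*
$$
\|w\|_{2+\alpha}\le C\Big(\sup_Q|w|+\|\varphi\|^{(2)}_\alpha\Big)\le C\Big(\sup_Q|w|+r^2\|\varphi\|_\alpha\Big). \tag{2.4}
$$
*Here $C$ depends only on $d$, $\alpha$, a positive lower bound for the eigenvalues of $a_k$, and an upper bound for the supremum norms and $\alpha$-Hölder constants of $a_k,\Gamma_k,p$.*

The second inequality in (2.4) holds because $\rho\le r$. That $C$ is independent of $r$ can also be seen by rescaling to $r=1$.

We also use two elementary facts. First, let $w$ solve (2.3) on $Q=[0,T)\times U$, let $(t,x)\in Q$, and put $\tau:=\inf\{s\ge t: X_s\notin U\}\wedge T$. Then

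$$
w(t,x)=E\Big[e^{-\int_t^\tau p(u,X_u)du}\,w(\tau,X_\tau)+\int_t^\tau e^{-\int_t^s p(u,X_u)du}\,\varphi(s,X_s)\,ds\Big]. \tag{2.5}
$$

Indeed, Itô's formula gives this identity for the exit times of $(s,X_s)$ from compact cylinders increasing to $Q$. These times increase to $\tau$, and bounded convergence applies.

Second, for a bounded Borel function $\delta\ge0$ on $[0,T]\times D$ and a constant $L\ge0$,

$$
\delta(t,x)\le L\max_kE\int_t^T\delta(s,X_s^{t,x,k})\,ds\ \text{ for all }(t,x)\qquad\Longrightarrow\qquad\delta\equiv0. \tag{2.6}
$$

This is Gronwall's argument: by induction, $\delta(t,x)\le(\sup\delta)\,L^j(T-t)^j/j!$ for every $j$.

2.3. *The nonlinear system.* By Remark 2.1, the next result contains Theorem 2.4 of Becherer and Schweizer (2005).

THEOREM 2.3. *Under* (A1)–(A4), *the system* (2.1) *has exactly one bounded classical solution $v$. For all $(t,x,k)$, with $X=X^{t,x,k}$,*

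$$
v^k(t,x)=E\Big[h^k(X_T)\,e^{\int_t^Tc^k(u,X_u)du}+\int_t^Tg^k\big(s,X_s,v(s,X_s)\big)\,e^{\int_t^sc^k(u,X_u)du}\,ds\Big]. \tag{2.7}
$$

PROOF. (i) *A linear shift.* Put $\kappa(t):=Ke^{3K(T-t)}$, $R:=\kappa(0)$, $\lambda:=\max(K,L_R)$ and
$$
q^k:=\lambda-c^k\ge0,\qquad f(t,x,y):=g(t,x,y)+\lambda y .
$$
The equations in (2.1) then read $(\partial_t+\mathcal L^k-q^k)v^k=-f^k(\cdot,v)$. On the cube $\{|y|\le R\}$, the function $f$ is $2\lambda$-Lipschitz in $y$, and $f^k$ is nondecreasing in $y^k$.

Let $|y|\le\kappa(t)$. Raising $y^k$ to $\kappa(t)$ does not decrease $f^k$ and makes the $k$th coordinate the largest. Hence (A3) gives $f^k(t,x,y)\le K(1+\kappa(t))+\lambda\kappa(t)$. Lowering $y^k$ to $-\kappa(t)$ gives the matching lower bound. Since $\kappa\ge1$ and $c^k\le K$, we obtain

$$
|f^k(t,x,y)|\le(2K+\lambda)\kappa(t)\le\big(q^k(t,x)+3K\big)\kappa(t)\qquad\text{for }|y|\le\kappa(t). \tag{2.8}
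$$

In particular, $|f|\le M:=(2K+\lambda)R$ at such points.

(ii) *The iteration.* Like any domain, $D$ is the union of bounded smooth domains $U_0\subseteq U_1\subseteq\cdots$ with $\bar U_n\subset D$. For $n\ge1$, choose Lipschitz functions $\chi_n:[0,T]\times D\to[0,1]$ with compact support in $[0,T)\times U_{n-1}$, such that on each compact subset of $[0,T)\times D$ we have $\chi_n=1$ for all large $n$. Starting from $v_0:=0$, define continuous functions $v_n:[0,T]\times D\to\mathbb R^m$ by

$$
\begin{aligned}
(\partial_t+\mathcal L^k-q^k)v_n^k&=-\chi_nf^k(\cdot,v_{n-1})&&\text{on }[0,T)\times U_n,\\
v_n^k(t,x)&=h^k(x)&&\text{elsewhere.}
\end{aligned} \tag{2.9}
$$

These are $m$ separate linear problems. Their right-hand sides are Hölder on $[0,T]\times\bar U_n$, because $v_{n-1}$ is $C^1$ near the support of $\chi_n$. So Proposition 2.2(a) solves them.

Given $(t,x,k)$, write
$$
Z_s:=e^{-\int_t^sq^k(u,X_u)du}\le1,\qquad \tau_n:=\inf\{s\ge t:X_s\notin U_n\}\wedge T.
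$$
By (2.5),

$$
v_n^k(t,x)=E\Big[Z_{\tau_n}h^k(X_{\tau_n})+\int_t^{\tau_n}Z_s\,\big(\chi_nf^k(\cdot,v_{n-1})\big)(s,X_s)\,ds\Big]. \tag{2.10}
$$

This also holds outside $[0,T)\times U_n$, where $\tau_n=t$. If $|v_{n-1}|\le\kappa$, then (2.8) and $|h|\le K\le\kappa$ yield
$$
|v_n^k(t,x)|\le E\Big[Z_{\tau_n}\kappa(\tau_n)+\int_t^{\tau_n}Z_s\big(q^k(s,X_s)+3K\big)\kappa(s)\,ds\Big]=\kappa(t),
$$
since the integrand is $-\frac{d}{ds}(Z_s\kappa(s))$. Thus $|v_n|\le\kappa$ for all $n$.

(iii) *Convergence.* For Borel functions $w$ with $|w|\le\kappa$, set
$$
(Gw)^k(t,x):=E\Big[Z_Th^k(X_T)+\int_t^TZ_s\,f^k\big(s,X_s,w(s,X_s)\big)\,ds\Big].
$$
By (A1), almost every path of $X$ has compact range in $D$, so that $\tau_n=T$ for large $n$. Hence (2.10) and bounded convergence give, at each $(t,x)$,
$$
|v_n^k-(Gv_{n-1})^k|\le2K\,P[\tau_n<T]+M\,E\int_t^T\big(1-\chi_n(s,X_s)I_{\{s<\tau_n\}}\big)\,ds\longrightarrow0 .
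$$
The bounded Borel functions $\delta_N:=\sup_{n,n'\ge N}|v_n-v_{n'}|$ decrease to a limit $\delta$. For every $N$,
$$
\delta(t,x)=\limsup_{n,n'\to\infty}|Gv_n-Gv_{n'}|(t,x)\le2\lambda\max_kE\int_t^T\delta_N(s,X_s^{t,x,k})\,ds .
$$
Letting $N\to\infty$ and using (2.6), we get $\delta\equiv0$. So $v_n$ converges pointwise to a function $v$ with $|v|\le\kappa$, $v(T,\cdot)=h$ and, by bounded convergence, $v=Gv$.

(iv) *Regularity before time $T$.* Fix $(t_*,x_*)\in[0,T)\times D$. For small $r$, the nested cylinders
$$
Q_r:=[t_r,t_r+r^2)\times\{|x-x_*|<r\},\qquad t_r:=(t_*-r^2/2)^+,
$$
are neighborhoods of this point relative to $[0,T)\times D$. Choose $r_0\le1$ with $\bar Q_{r_0}\subset[0,T)\times D$, and $N\ge1$ with $\chi_n=1$ on $\bar Q_{r_0}$ for $n>N$. Then $\bar Q_{r_0}\subset[0,T)\times U_N$, so each $v_n$ with $n\ge N$ is Lipschitz on $\bar Q_{r_0}$.

By (A2), there are $\alpha\in(0,1)$ and $H<\infty$ such that all $a_k,\Gamma_k,q^k$ are $\alpha$-Hölder on $\bar Q_{r_0}$, $f$ is $\alpha$-Hölder on $\bar Q_{r_0}\times\{|y|\le R\}$, and on the latter set
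$$
|f(z,y)-f(z',y')|\le H\pi(z,z')^\alpha+2\lambda|y-y'| .
$$
Take norms over $Q_r$ with $r\le r_0$, and put $A_n:=\max_k\|v_n^k\|_\alpha$, which is finite for $n\ge N$. Since $\rho\le1$, the last inequality gives $\|f^k(\cdot,v_n)\|_\alpha\le M+H+2\lambda A_n$. Applying (2.4) to (2.9) therefore yields

$$
A_n\le\max_k\|v_n^k\|_{2+\alpha}\le C(R+M+H)+2\lambda Cr^2A_{n-1}\qquad\text{for }n>N, \tag{2.11}
$$

with $C$ independent of $n$ and $r$. Fix $r$ so small that $2\lambda Cr^2\le\frac12$. Then $(A_n)$ is bounded, and by (2.11) so are the norms $\|v_n^k\|_{2+\alpha}$, $n>N$.

By the Arzelà–Ascoli theorem, a subsequence of $(v_n)$ converges locally uniformly on $Q_r$ together with the derivatives $\partial_t$, $\partial_i$ and $\partial_i\partial_j$. So $v$ is $C^{1,2}$ on $Q_r$, and passing to the limit in (2.9) shows that it satisfies the differential equations in (2.1) there.

(v) *Continuity at time $T$.* Fix $x_*\in D$. Choose $n\ge1$ and $\varepsilon>0$ such that $U_n$ contains the ball of radius $2\varepsilon$ around $x_*$, and let $|x-x_*|<\varepsilon$. The coefficients of $\mathcal L^k$ are bounded on $[0,T]\times\bar U_n$. So (2.5), applied to $w(s,\xi)=|\xi-x|^2$ with $p=0$, gives
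$$
\varepsilon^2P[\tau_n<T]\le E|X_{\tau_n}-x|^2\le C_n(T-t),
$$
with $C_n$ independent of $(t,x)$. Comparing $v=Gv$ with (2.10), we find
$$
|v^k-v_n^k|(t,x)\le2K\,P[\tau_n<T]+2M(T-t)\le2(KC_n\varepsilon^{-2}+M)(T-t).
$$
As $v_n$ is continuous and $v_n(T,\cdot)=h$, it follows that $v(t,x)\to h(x_*)$ as $(t,x)\to(T,x_*)$. Thus $v$ is a bounded classical solution.

(vi) *Representation and uniqueness.* Let $w$ be any bounded classical solution. Apply (2.5) to $w^k$ on $[0,T)\times U_n$, with $p=-c^k$ and $\varphi=g^k(\cdot,w)$. Since $c^k\le K$ and $\varphi$ is bounded by (2.2), letting $n\to\infty$ proves (2.7) for $w$, and in particular for $v$. Let $R'$ bound both $|v|$ and $|w|$. Subtracting the two representations shows that $\delta:=|v-w|$ satisfies the inequality in (2.6) with $L=e^{KT}L_{R'}$. Hence $w=v$. □

**3. Comparison, applications, extensions.**

3.1. *Relation to other approaches.* The main obstacle in proving Theorem 2.3 is that the Schauder estimate requires a Hölder bound on the source $g(\cdot,v_{n-1})$, while the iteration at first provides only a uniform bound. Becherer and Schweizer overcome this with the Krylov–Safonov estimate, a deep result for equations with measurable coefficients.

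The closest later work we know of is Angiuli and Lunardi (2015), who treat one semilinear equation on $\mathbb R^d$ under uniform ellipticity and a Lyapunov condition. They start from the linear evolution operator of Kunze, Lorenzi and Lunardi (2010), derive local smoothing estimates for it, and use these to differentiate a mild solution.

In the proof above, the recursion (2.11) takes the place of both arguments. It needs no linear solution theory on the whole of $D$. It also adds no prerequisite to those of the original proof, since Schauder estimates already underlie the solvability of the linear Dirichlet problem used there.

3.2. *Hedging and weaker assumptions.* Becherer and Schweizer obtain the Markov property of their market model (their Proposition 3.3) and their hedging decomposition (their Theorem 4.4) by applying Itô's formula to the solution from their Theorem 2.4. Theorem 2.3 supplies the same solution, so these applications carry over unchanged.

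The proof never compares diffusions started at different points and never conditions on the past. Weak solutions therefore suffice in (A1), on probability spaces that may depend on $(t,x,k)$, and their uniqueness need not be assumed. Local Hölder continuity also replaces the local Lipschitz conditions on the diffusion coefficients and the $C^1$ condition on $g$, with (A4) retained.

## REFERENCES

ANGIULI, L. and LUNARDI, A. (2015). Semilinear nonautonomous parabolic equations with unbounded coefficients in the linear part. arXiv:1503.02537.

BECHERER, D. and SCHWEIZER, M. (2005). Classical solutions to reaction–diffusion systems for hedging problems with interacting Itô and point processes. *Ann. Appl. Probab.* **15** 1111–1144. arXiv:math/0505208.

FRIEDMAN, A. (1964). *Partial Differential Equations of Parabolic Type.* Prentice-Hall, Englewood Cliffs, NJ.

HEATH, D. and SCHWEIZER, M. (2000). Martingales versus PDEs in finance: An equivalence result with examples. *J. Appl. Probab.* **37** 947–957.

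KRYLOV, N. V. (1987). *Nonlinear Elliptic and Parabolic Equations of the Second Order.* Reidel, Dordrecht.

KUNITA, H. (1984). Stochastic differential equations and stochastic flows of diffeomorphisms. *Lecture Notes in Math.* **1097** 143–303. Springer, Berlin.

KUNZE, M., LORENZI, L. and LUNARDI, A. (2010). Nonautonomous Kolmogorov parabolic equations with unbounded coefficients. *Trans. Amer. Math. Soc.* **362** 169–198. arXiv:0804.1430.

PAO, C. V. (1992). *Nonlinear Parabolic and Elliptic Equations.* Plenum, New York.

SATTINGER, D. H. (1972). Monotone methods in nonlinear elliptic and parabolic boundary value problems. *Indiana Univ. Math. J.* **21** 979–1000.

SMOLLER, J. (1994). *Shock Waves and Reaction–Diffusion Equations*, 2nd ed. Springer, New York.
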